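\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Sf}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tos}{\rightrightarrows}
\newcommand{\Tg}{\overline{T}^{\,g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{A renorming proof that operators of type (NI)\\ are of Gossez type (D)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Marques Alves and Svaiter showed that a maximal monotone operator on
  a Banach space is of type (NI) exactly when it is of Gossez type (D).
  We give a short, self-contained proof, based on the fact that
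  condition (NI) survives a change to an equivalent norm. No
  biconjugate functions are used, and nothing needs to be known in
  advance about extensions to the bidual. The other characterizations
  and properties listed in their theorem are also proved.
\end{abstract}

\section{Introduction}

Throughout, $X$ is a real Banach space, regarded as a subspace of its
bidual $X^{**}$, and $\inner{\cdot}{\cdot}$ stands for the pairing of
$X^*$ with either of these spaces. An operator $T:X\tos X^*$ is
identified with its graph. It is \emph{monotone} when
\[
 \inner{x-y}{x^*-y^*}\geq 0,\qquad \forall (x,x^*),(y,y^*)\in T,
\]
and \emph{maximal monotone} when, in addition, no larger subset of
$X\times X^*$ is monotone. The same words apply to subsets of
$X^{**}\times X^*$.

To carry part of the reflexive theory over to general Banach spaces,
Gossez~\cite{Go71,Go77} singled out the operators of type (D). Their
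definition asks for the existence of certain bounded nets in the
graph. Simons~\cite{Si96} later introduced the formally weaker
condition (NI), which is a single inequality. Marques Alves and
Svaiter~\cite[Theorem 4.4]{MS10} proved that the two conditions are
equivalent. Their proof, like the later ones in~\cite{Si11,Si24},
obtains the nets by approximating the biconjugate of a convex function
that represents the operator.

In this note the nets are obtained by changing the norm. A known
argument, reproduced in Section~\ref{sec:bg}, shows that an operator of
type (NI) has approximate resolvents. It follows in a few lines that if
$(x^{**},x^*)$ is monotonically related to $T$ and $x^{**}$ is close
\emph{in norm} to $X$, then $(x^{**},x^*)$ is close in norm to $T$
(Lemma~\ref{lm:dist}). This holds for every equivalent norm, with the
same constants, and by Goldstine's theorem there are norms for which
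$x^{**}$ is close to $X$. That is the whole proof of
Theorem~\ref{th:D}.

The statement in~\cite{MS10} also collects eight further equivalent
conditions and four consequences, which are quoted there
from~\cite{MS09a,MS09b,MS11}. We prove all of them in
Theorem~\ref{th:full}. Section~\ref{sec:prev} compares our argument
with the earlier ones.

\section{Notation and classical results}

Put $Z=X\times X^*$ and $W=X^{**}\times X^*$, so that $Z\subset W$. For
$w=(x^{**},x^*)\in W$ let
\[
 \norm{w}^2=\norm{x^{**}}^2+\norm{x^*}^2,\qquad
 \pi(w)=\inner{x^*}{x^{**}},\qquad
 \rho(w)=\pi(w)+\half\norm{w}^2 .
\]
The functions $\pi$ and $\rho$ are Lipschitz on bounded sets, and
\begin{equation}\label{eq:rho}
 \rho(w)\geq\half\big(\norm{x^{**}}-\norm{x^*}\big)^2\geq 0 .
\end{equation}
We identify $W$ isometrically with the dual of $Z$ through the pairing
\[
 [(y,y^*),(x^{**},x^*)]=\inner{y}{x^*}+\inner{y^*}{x^{**}} .
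\]
Then $\pi(z\pm w)=\pi(z)\pm[z,w]+\pi(w)$ for $z\in Z$ and $w\in W$. The
conjugate of a function $f$ on $Z$ is the function
$f^*(w)=\sup_{z\in Z}\,[z,w]-f(z)$ on $W$.

A proper convex lower semicontinuous function $f$ has a continuous
affine minorant. Hence the sublevel sets of $f+\half\norm{\cdot}^2$ are
bounded. We shall use the Banach--Alaoglu and bipolar theorems, and the
following two classical results.

\begin{theorem}[Fenchel--Rockafellar~\cite{Ro66}]\label{th:fr}
  If $f:Z\to\R\cup\{\infty\}$ is proper and convex and $g:Z\to\R$ is
  convex and continuous, then
  \[
   (f+g)^*(w)=\min_{v\in W}\,f^*(w-v)+g^*(v),\qquad\forall w\in W.
  \]
  In particular,
  $\inf_Z\,(f+\half\norm{\cdot}^2)=-\min_W\,(f^*+\half\norm{\cdot}^2)$.
\end{theorem}

\begin{theorem}[Goldstine]\label{th:gold}
  Given $x^{**}\in X^{**}$, a finite set $F\subset X^*$ and $\eps>0$,
  there is $x\in X$ with $\norm{x}\leq\norm{x^{**}}$ and
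  $|\inner{f}{x-x^{**}}|<\eps$ for all $f\in F$.
\end{theorem}

\section{Background on type (NI) operators}\label{sec:bg}

From now on, $T:X\tos X^*$ is maximal monotone.

\begin{definition}[\cite{Go71,Go77,Si96}]
  The \emph{Gossez closure} of $T$ is
  \[
   \Tg=\{w\in W\;|\;\pi(t-w)\geq 0,\ \forall t\in T\}.
  \]
  The operator $T$ is of \emph{type (D)} if each point of $\Tg$ is the
  $\sigma(X^{**},X^*)\times$strong limit of a bounded net in $T$. It is
  of \emph{type (NI)} if
  \[
   \inf_{t\in T}\pi(t-w)\leq 0,\qquad\forall w\in W.
  \]
\end{definition}

\begin{definition}[see~\cite{Si19}]
  A set $M\subset Z$ is \emph{quasidense} if
  $\inf_{t\in M}\rho(t-c)=0$ for every $c\in Z$.
\end{definition}

The Fitzpatrick family $\F_T$ consists of the convex lower
semicontinuous functions $h$ on $Z$ such that $h\geq\pi$ everywhere and
$h=\pi$ on $T$. The Fitzpatrick function~\cite{Fi88} is
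\[
 \varphi_T(z)=\sup_{t\in T}\,[t,z]-\pi(t)=\pi(z)-\inf_{t\in T}\pi(t-z).
\]
Maximal monotonicity says precisely that $\varphi_T\geq\pi$, with
equality exactly on $T$. In particular $\varphi_T\in\F_T$. For any
$h\in\F_T$ and $w\in W$,
\begin{equation}\label{eq:conj}
 h^*(w)\geq\sup_{t\in T}\,[t,w]-\pi(t)=\pi(w)-\inf_{t\in T}\pi(t-w).
\end{equation}
So $h^*\geq\pi$ whenever $T$ is of type (NI).

The next two lemmas and their proofs go back to~\cite{MS08,MS09b,VZ09};
our presentation is close to~\cite{Si19}. In both of them, $h$ is a
proper convex lower semicontinuous function on $Z$ with
$\Delta:=h-\pi\geq0$. For $c\in Z$ we write
$h_c(z)=h(z+c)-[z,c]-\pi(c)$, so that
\begin{equation}\label{eq:shift}
 h_c(z-c)+\half\norm{z-c}^2=\Delta(z)+\rho(z-c).
\end{equation}

\begin{lemma}\label{lm:sep}
  If $h^*\geq\pi$ on $W$, then
  \begin{equation}\label{eq:inf}
   \inf_{z\in Z}\,\Delta(z)+\rho(z-c)=0,\qquad\forall c\in Z.
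  \end{equation}
\end{lemma}
\begin{proof}
  We have $(h_c)^*(w)=h^*(w+c)-[c,w]-\pi(c)\geq\pi(w)$, and therefore
  $(h_c)^*+\half\norm{\cdot}^2\geq\rho\geq0$. By Theorem~\ref{th:fr}
  and~\eqref{eq:shift}, the infimum is at most $0$. It is at least $0$
  because $\Delta,\rho\geq0$.
\end{proof}

\begin{lemma}\label{lm:iter}
  If~\eqref{eq:inf} holds, then $\{z\in Z\;|\;h(z)=\pi(z)\}$ is
  quasidense.
\end{lemma}
\begin{proof}
  Since $h$ is convex and $\pi$ is quadratic,
  $0\leq4\Delta(\frac{z+z'}{2})\leq2\Delta(z)+2\Delta(z')+\pi(z-z')$.
  Adding $\half\norm{z-z'}^2$ gives
  \begin{equation}\label{eq:mid}
   \half\norm{z-z'}^2\leq2\Delta(z)+2\Delta(z')+\rho(z-z'),
   \qquad\forall z,z'\in Z.
  \end{equation}
  Fix $c\in Z$ and $0<\eps\leq1$. Starting from $z_0=c$,
  use~\eqref{eq:inf} to choose points $z_n$ with
  \[
   \Delta(z_n)+\rho(z_n-z_{n-1})\leq4^{-n}\eps^2,\qquad n\geq1.
  \]
  By~\eqref{eq:mid}, $\norm{z_{n+1}-z_n}\leq3\cdot2^{-n}\eps$ for
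  $n\geq1$. Thus $z_n$ converges to some $t$ with
  $\norm{t-z_1}\leq3\eps$, and $\Delta(t)=0$ by lower semicontinuity.
  Moreover $\rho(z_1-c)\leq\eps^2$, and $z_1-c$ lies in the bounded set
  $\{h_c+\half\norm{\cdot}^2\leq1\}$, which does not depend on $\eps$.
  As $\rho$ is Lipschitz on bounded sets, $\rho(t-c)\to0$ when
  $\eps\to0$.
\end{proof}

\begin{corollary}\label{cr:qd}
  If $T$ is of type (NI), then $T$ is quasidense with respect to every
  equivalent norm on $X$.
\end{corollary}
\begin{proof}
  Neither maximal monotonicity nor (NI) depends on the choice of an
  equivalent norm. Apply the two lemmas to $h=\varphi_T$ in the
  renormed space.
\end{proof}

\section{Main results}

When $|\cdot|$ is an equivalent norm on $X$, we also write $|\cdot|$ for
its dual norm on $X^*$ and its bidual norm on $X^{**}$.

\begin{lemma}\label{lm:dist}
  Let $T$ be of type (NI), let $(x^{**},x^*)\in\Tg$, and let $|\cdot|$
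  be an equivalent norm on $X$. If $x\in X$ and $|x-x^{**}|<r$, then
  there is $(y,y^*)\in T$ with
  \[
   |y-x^{**}|<2r,\qquad|y^*-x^*|<2r.
  \]
\end{lemma}
\begin{proof}
  Let $d=|x-x^{**}|$. Corollary~\ref{cr:qd}, applied at the point
  $(x,x^*)$, gives $(y,y^*)\in T$ such that $a=|y-x|$ and
  $b=|y^*-x^*|$ satisfy
  \[
   a^2+b^2+2\inner{y-x}{y^*-x^*}<r^2-d^2 .
  \]
  Because $(x^{**},x^*)\in\Tg$,
  \[
   \inner{y-x}{y^*-x^*}\geq\inner{y^*-x^*}{x^{**}-x}\geq-bd .
  \]
  Hence $a^2+(b-d)^2<r^2$. It follows that
  $|y-x^{**}|\leq a+d<2r$ and $b<r+d<2r$.
\end{proof}

\begin{theorem}[Marques Alves and Svaiter~\cite{MS10}]\label{th:D}
  A maximal monotone operator $T:X\tos X^*$ is of type (NI) if and only
  if it is of type (D).
\end{theorem}
\begin{proof}
  Let $T$ be of type (NI), take $(x^{**},x^*)\in\Tg$, and put
  $C=2\norm{x^{**}}+1$. Denote by $B^*$ the closed unit ball of $X^*$.
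  For a nonempty finite set $F\subset B^*$ and $0<\eps\leq1$, consider
  the equivalent norm
  \begin{equation}\label{eq:norm}
   |u|=\max\Big\{\eps\norm{u},\ \max_{f\in F}|\inner{f}{u}|\Big\},
   \qquad u\in X.
  \end{equation}
  It is the support function of the weak$^*$ compact convex set
  $K=\conv(\eps B^*\cup F\cup-F)$, so $K$ is its dual unit ball. Taking
  suprema over $K$, we see that the bidual norm is also given
  by~\eqref{eq:norm}. Since $K\subset B^*$, we have
  $\norm{\cdot}\leq|\cdot|$ on $X^*$.

  The point $x$ supplied by Theorem~\ref{th:gold} satisfies
  $|x-x^{**}|<C\eps$. Lemma~\ref{lm:dist}, with $r=C\eps$, therefore
  yields $(y,y^*)\in T$ such that
  \[
   \norm{y-x^{**}}<2C,\qquad
   \max_{f\in F}|\inner{f}{y-x^{**}}|<2C\eps,\qquad
   \norm{y^*-x^*}<2C\eps .
  \]
  Direct the pairs $(F,\eps)$ by letting $F$ increase and $\eps$
  decrease. The corresponding points $(y,y^*)$ form a bounded net in
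  $T$ whose $\sigma(X^{**},X^*)\times$strong limit is $(x^{**},x^*)$.

  Conversely, let $T$ be of type (D) and $w\in W$. If $w\notin\Tg$,
  then $\pi(t-w)<0$ for some $t\in T$. If $w\in\Tg$, then
  $\pi(t_i-w)\to0$ along the bounded net $(t_i)$ given by condition (D).
  In both cases $\inf_{t\in T}\pi(t-w)\leq0$.
\end{proof}

This completes the proof that the two classes coincide. We turn to the
remaining assertions of~\cite[Theorem 4.4]{MS10}, for which some more
notation is needed.

Two standard facts hold for every maximal monotone $T$. First,
$\varphi_T$ is the least element of $\F_T$~\cite[Theorem 3.10]{Fi88},
so each $h\in\F_T$ equals $\pi$ exactly on $T$. Second, $\F_T$ has a
greatest element $\Sf_T$, the closed convex hull of the function equal
to $\pi$ on $T$ and to $\infty$ elsewhere~\cite{BS02}. Hence equality
holds in~\eqref{eq:conj} for $h=\Sf_T$. For a maximal monotone
$A\subset W$, the family $\F_A$ and the function
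$\varphi_A(w)=\pi(w)-\inf_{p\in A}\pi(p-w)$ are defined on $W$ in the
same way as before. Our identification of $Z^*$ with $W$ absorbs the
exchange of coordinates denoted by $\Lambda$ in~\cite{MS10}.

The range of an operator is denoted by $R(\cdot)$. For $\eps\geq0$, the
$\eps$-subdifferential of $\half\norm{\cdot}^2$ is
\[
 J_\eps(x)=\{x^*\in X^*\;|\;\rho(x,-x^*)\leq\eps\},
\]
and $J=J_0$ is the duality mapping.

\begin{theorem}[{\cite[Theorem 4.4]{MS10}}]\label{th:full}
  For a maximal monotone $T:X\tos X^*$, each of the following is
  equivalent to $T$ being of type (D):
  \begin{enumerate}
  \item $T$ is of type (NI);
  \item $(\Sf_T)^*\geq\pi$ on $W$;
  \item $h^*\geq\pi$ on $W$, for every $h\in\F_T$;
  \item $h^*\geq\pi$ on $W$, for some $h\in\F_T$;
  \item some $h\in\F_T$ satisfies $\inf_Z(h_c+\half\norm{\cdot}^2)=0$
    for all $c\in Z$;
  \item every $h\in\F_T$ satisfies $\inf_Z(h_c+\half\norm{\cdot}^2)=0$
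    for all $c\in Z$;
  \item $R(T(\cdot+x_0)+J)$ is norm dense in $X^*$, for all $x_0\in X$;
  \item $R(T(\cdot+x_0)+J_\eps)$ is norm dense in $X^*$, for all
    $x_0\in X$, $\eps>0$;
  \item $R(T(\cdot+x_0)+J_\eps)=X^*$, for all $x_0\in X$, $\eps>0$.
  \end{enumerate}
  Such an operator also has the following properties:
  \begin{description}
  \item[a)] (strict Br\o ndsted--Rockafellar property) if
    $\eps,\lambda>0$ and $z=(x,x^*)\in Z$ satisfies
    $\inf_{t\in T}\pi(t-z)>-\eps$, then there is $(y,y^*)\in T$ with
    $\norm{y-x}<\lambda$ and $\norm{y^*-x^*}<\eps/\lambda$;
  \item[b)] $\Tg$ is the unique maximal monotone extension of $T$ in $W$;
  \item[c)] $(\Sf_T)^*=\varphi_{\Tg}$;
  \item[d)] $h^*\in\F_{\Tg}$ for every $h\in\F_T$.
  \end{description}
\end{theorem}
\begin{proof}
  Condition 1 is equivalent to type (D) by Theorem~\ref{th:D}.
  Inequality~\eqref{eq:conj} gives $1\Rightarrow3$. The implications
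  $3\Rightarrow2\Rightarrow4$, $6\Rightarrow5$, $7\Rightarrow8$ and
  $9\Rightarrow8$ are trivial. In view of~\eqref{eq:shift},
  Lemma~\ref{lm:sep} gives $3\Rightarrow6$ and $4\Rightarrow5$. A point
  $x_0^*$ lies in $R(T(\cdot+x_0)+J_\eps)$ exactly when
  $\rho(t-(x_0,x_0^*))\leq\eps$ for some $t\in T$. So 9 says that $T$ is
  quasidense, and Lemma~\ref{lm:iter} gives $5\Rightarrow9$. The
  implication $1\Rightarrow7$ is one more application of these two
  lemmas, and is proved in Appendix~\ref{ap:J}.

  To prove $8\Rightarrow1$, take $(x^{**},x^*)\in W$ and $\eps>0$, and
  put $m=\norm{x^{**}}$. Choose $v^*\in X^*$ with $\norm{v^*}\leq m$ and
  $\inner{v^*}{x^{**}}\geq m^2-\eps$. By 8, there are $(y,y^*)\in T$ and
  $u^*\in J_\eps(y)$ with $\norm{y^*+u^*-x^*-v^*}\leq\eps$. Then
  \begin{align*}
   \inner{u^*-v^*}{y-x^{**}}
   &\geq\half\norm{y}^2+\half\norm{u^*}^2-m\norm{y}-m\norm{u^*}
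        +m^2-2\eps\\
   &\geq\half(\norm{y}-m)^2-2\eps,
  \end{align*}
  and consequently
  \[
   \inner{y^*-x^*}{y-x^{**}}
   \leq\eps(\norm{y}+m)-\half(\norm{y}-m)^2+2\eps
   \leq2m\eps+\half\eps^2+2\eps .
  \]
  Letting $\eps\to0$ gives 1. Thus the nine conditions are equivalent.
  Assume now that they hold.

  For \textbf{a)}, let $\gamma=-\inf_{t\in T}\pi(t-z)\in[0,\eps)$ and
  $s=\sqrt\eps/\lambda$. Given $\delta>0$, apply Corollary~\ref{cr:qd}
  at $z$, and then~\eqref{eq:rho}, for the norm $s\norm{\cdot}$. We
  obtain $(y,y^*)\in T$ such that $a=s\norm{y-x}$ and
  $b=\norm{y^*-x^*}/s$ satisfy
  \[
   \half(a^2+b^2)\leq\gamma+\delta,\qquad\half(a-b)^2\leq\delta .
  \]
  So $\max\{a,b\}\leq\sqrt{\gamma+\delta}+\sqrt{2\delta}<\sqrt\eps$ for
  small $\delta$, which is the claim.

  Finally, let $p\in\Tg$ and let $(t_i)$ be a bounded net in $T$
  converging to $p$ as in condition (D). Then $\pi(t_i-w)\to\pi(p-w)$
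  for each $w\in W$. Since $T\subset\Tg$, it follows that
  \begin{equation}\label{eq:same}
   \inf_{t\in T}\pi(t-w)=\inf_{p\in\Tg}\pi(p-w),\qquad\forall w\in W.
  \end{equation}
  For $w\in\Tg$ the left side is nonnegative, so $\Tg$ is monotone. It
  contains every monotone extension of $T$, and \textbf{b)} follows.
  Statement \textbf{c)} is~\eqref{eq:same} combined with the case of
  equality in~\eqref{eq:conj}. For $h\in\F_T$, $p\in\Tg$ and $z\in Z$,
  \eqref{eq:same} gives
  \[
   h(z)\geq\varphi_T(z)\geq\pi(z)-\pi(p-z)=[z,p]-\pi(p).
  \]
  Thus $h^*\leq\pi$ on $\Tg$. As $h^*$ is convex and lower
  semicontinuous, condition 3 now yields \textbf{d)}.
\end{proof}

\section{Earlier contributions}\label{sec:prev}

The statements of Theorems~\ref{th:D} and~\ref{th:full} belong to
Marques Alves and Svaiter, and the easy implication
(D)$\,\Rightarrow\,$(NI) to Simons~\cite{Si96}. Nothing in
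Section~\ref{sec:bg} is new. The same combination of Fenchel duality
and a Cauchy sequence underlies the proofs
in~\cite{MS10,Si11,Si24}. The difference lies in what comes after it.
The proof in~\cite{MS10} goes on through these steps:
\begin{enumerate}
\item properties \textbf{b)} and \textbf{d)}, taken from~\cite{MS09a},
  and the invariance of the Fitzpatrick family under conjugation give
  $h^{**}=\pi$ on $\Tg$;
\item a separation argument in the $\sigma(X^{**},X^*)\times$strong
  topology identifies $h^{**}$ on $W$ with a lower semicontinuous hull
  of $h$;
\item a truncation lemma of Rockafellar makes the resulting net bounded;
\item a Br\o ndsted--Rockafellar theorem moves that net into $T$.
\end{enumerate}
A related treatment is given in~\cite[Section 3]{BY12}. The most recent
proof known to us is that of Simons~\cite{Si24}. It also evaluates the
biconjugate of the Fitzpatrick function on $\Tg$ and approximates that
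value along a net, which it constructs from the formula for the
biconjugate of a maximum of convex functions. The proof
in~\cite{Si11} uses special topologies on the bidual and reaches the
formally stronger property (ED), which we do not consider.

Here, Lemma~\ref{lm:dist} and the norms~\eqref{eq:norm} replace all four
steps. The points they produce lie in $T$ from the start, and a single
estimate gives boundedness together with both kinds of convergence.
Properties \textbf{b)}--\textbf{d)} then follow from the theorem,
instead of being needed for it.

We have not found this argument in the literature, but its ingredients
have precedents. The case $x=x^{**}$ of Lemma~\ref{lm:dist} is Simons'
proof that a closed monotone quasidense set is maximal
monotone~\cite{Si19,Si24}. Equivalent norms were combined with range
conditions by Fitzpatrick and Phelps~\cite{FP95}. Multiplying the norm
by a constant, as we did for \textbf{a)}, is a familiar device;
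see~\cite{MS08,Ya26}. The proof of $8\Rightarrow1$ adapts~\cite[Theorem
3.5]{Si19}, and the appendix is a special case of the partial
inf-convolution method for sum theorems; see~\cite{VZ09,Si19}.

\appendix

\section{Proof of $1\Rightarrow7$ in Theorem~\ref{th:full}}\label{ap:J}

Translations of the graph preserve maximal monotonicity and (NI), so it
is enough to show that $0$ lies in the closure of $R(T+J)$. Define a
convex function $k$ on $Z$ by
\begin{equation}\label{eq:k}
 k(x,x^*)=\inf_{y^*\in X^*}\,
 \varphi_T(x,y^*)+\half\norm{x}^2+\half\norm{x^*-y^*}^2 .
\end{equation}
Equivalently,
\begin{equation}\label{eq:kgap}
 (k-\pi)(x,x^*)=\inf_{y^*\in X^*}\,
 (\varphi_T-\pi)(x,y^*)+\rho(x,y^*-x^*).
\end{equation}
Thus $k\geq\pi$, and $k$ is proper.

Suppose that $(x_n,x_n^*)\to(x,x^*)$ and
$k(x_n,x_n^*)\leq\alpha<\infty$. Choose $y_n^*$ realizing the infimum
in~\eqref{eq:k} at $(x_n,x_n^*)$ to within $1/n$. Since $\varphi_T$ has
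a continuous affine minorant, $(y_n^*)$ is bounded, and so it has a
weak$^*$ cluster point $y^*$. By its definition, $\varphi_T$ is
strong$\times$weak$^*$ lower semicontinuous, and the dual norm is
weak$^*$ lower semicontinuous. Hence the expression minimized
in~\eqref{eq:k} is at most $\alpha$ at $(x,x^*,y^*)$. This shows that
$k$ is lower semicontinuous. Applied to a constant sequence, it shows
that the infimum is attained when it is finite. By~\eqref{eq:kgap}, the
set where $k=\pi$ is therefore the graph of $T+J$.

Next let $w=(v^{**},v^*)\in W$. Theorem~\ref{th:fr}, with
$g(x,y^*)=\half\norm{x}^2$, and the inequality $\varphi_T^*\geq\pi$ give
\begin{align*}
 k^*(w)&=(\varphi_T+g)^*(w)+\half\norm{v^{**}}^2\\
 &=\min_{u^*\in X^*}\,\varphi_T^*(v^{**},v^*-u^*)
   +\half\norm{u^*}^2+\half\norm{v^{**}}^2\\
 &\geq\pi(w)+\inf_{u^*\in X^*}\rho(v^{**},-u^*)\;\geq\;\pi(w).
\end{align*}
By Lemmas~\ref{lm:sep} and~\ref{lm:iter}, $T+J$ is quasidense.

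Let $\delta>0$. As $T$ is quasidense, there is $(y,y^*)\in T$ with
$\rho(y,y^*)\leq\delta$. Then $(k-\pi)(y,0)\leq\delta$
by~\eqref{eq:kgap}. Choose $t\in T+J$ with $\rho(t-(y,0))\leq\delta$.
Inequality~\eqref{eq:mid}, for $h=k$, gives
$\norm{t-(y,0)}^2\leq6\delta$. The second coordinate of $t$ is thus an
element of $R(T+J)$ of norm at most $\sqrt{6\delta}$. \qed

\begin{thebibliography}{99}

\bibitem{BY12} J.~M. Borwein and L.~Yao, Recent progress on monotone
  operator theory, arXiv:1210.3401 (2012).

\bibitem{BS02} R.~S. Burachik and B.~F. Svaiter, Maximal monotone
  operators, convex functions and a special family of enlargements,
  \emph{Set-Valued Anal.} 10 (2002), 297--316.

\bibitem{Fi88} S.~Fitzpatrick, Representing monotone operators by convex
  functions, \emph{Proc. Centre Math. Anal. Austral. Nat. Univ.} 20
  (1988), 59--65.

\bibitem{FP95} S.~Fitzpatrick and R.~R. Phelps, Some properties of
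  maximal monotone operators on nonreflexive Banach spaces,
  \emph{Set-Valued Anal.} 3 (1995), 51--69.

\bibitem{Go71} J.-P. Gossez, Op\'erateurs monotones non lin\'eaires dans
  les espaces de Banach non r\'eflexifs, \emph{J. Math. Anal. Appl.} 34
  (1971), 371--395.

\bibitem{Go77} J.-P. Gossez, On the extensions to the bidual of a
  maximal monotone operator, \emph{Proc. Amer. Math. Soc.} 62 (1977),
  67--71.

\bibitem{MS08} M.~Marques Alves and B.~F. Svaiter,
  Br\o ndsted--Rockafellar property and maximality of monotone operators
  representable by convex functions in non-reflexive Banach spaces,
  \emph{J. Convex Anal.} 15 (2008), 693--706.

\bibitem{MS09a} M.~Marques Alves and B.~F. Svaiter, Maximal monotone
  operators with a unique extension to the bidual, \emph{J. Convex
  Anal.} 16 (2009), 409--421.

\bibitem{MS09b} M.~Marques Alves and B.~F. Svaiter, A new old class of
  maximal monotone operators, \emph{J. Convex Anal.} 16 (2009),
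  881--890.

\bibitem{MS10} M.~Marques Alves and B.~F. Svaiter, On Gossez type (D)
  maximal monotone operators, \emph{J. Convex Anal.} 17 (2010),
  1077--1088; arXiv:0903.5332.

\bibitem{MS11} M.~Marques Alves and B.~F. Svaiter, On the surjectivity
  properties of perturbations of maximal monotone operators in
  non-reflexive Banach spaces, \emph{J. Convex Anal.} 18 (2011),
  209--226.

\bibitem{Ro66} R.~T. Rockafellar, Extension of Fenchel's duality theorem
  for convex functions, \emph{Duke Math. J.} 33 (1966), 81--89.

\bibitem{Si96} S.~Simons, The range of a monotone operator,
  \emph{J. Math. Anal. Appl.} 199 (1996), 176--201.

\bibitem{Si11} S.~Simons, Banach SSD spaces and classes of monotone
  sets, \emph{J. Convex Anal.} 18 (2011), 227--258.

\bibitem{Si19} S.~Simons, A stand-alone analysis of quasidensity,
  arXiv:1907.07278 (2019).

\bibitem{Si24} S.~Simons, Faces of quasidensity, arXiv:2407.00479
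  (2024).

\bibitem{VZ09} M.~D. Voisei and C.~Z\u{a}linescu, Strongly-representable
  monotone operators, \emph{J. Convex Anal.} 16 (2009), 1011--1033.

\bibitem{Ya26} W.~Yang, Sharp lower bounds on the Haraux function beyond
  reflexivity, arXiv:2608.13139 (2026).

\end{thebibliography}

\end{document}
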